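\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\pten}{\widehat{\otimes}_\pi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Failure of the Oka--Weil theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach space; Oka--Weil theorem; polynomial convexity; spectrum; approximation property}

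\subjclass[2020]{Primary 46G20, 32E30; Secondary 46B28, 46E50, 46J15}

\begin{abstract}
Let $X$ be a complex Banach space. If $X$ has the approximation property, then every function holomorphic near a polynomially convex compact subset of $X$ is a uniform limit of polynomials on that set. Moreover, every character of the algebra of entire functions on $X$ that is continuous for the compact-open topology is a point evaluation. We show that both statements are false for general Banach spaces. Namely, we construct a separable reflexive space containing a polynomially convex compact set on which a locally constant function cannot be approximated by entire functions. The same space carries a compactly supported probability measure that is multiplicative on all entire functions and represents no point. We also obtain that polynomials of finite type do not determine polynomial hulls, and that the spectrum of the slice product of two uniform algebras can be larger than the product of their spectra.
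\end{abstract}

\maketitle

\section{Introduction}

Many theorems of several complex variables reach Banach spaces by the same route. One moves a compact set slightly, by an operator of finite rank, and then applies the finite dimensional theory. For this reason the approximation property is a standing hypothesis in much of infinite dimensional holomorphy. Ever since Enflo \cite{En} found a space without this property, it has been natural to ask which of the theorems really depend on it. In this article we answer this question for the Oka--Weil theorem and for the description of the continuous characters of the algebra of entire functions. Our references for holomorphic functions on Banach spaces are \cite{Di,Mu}, and for tensor products \cite{Ry}.

Let us recall the two statements. The \emph{polynomial hull} of a compact subset $K$ of a complex Banach space $X$ is
\[
\widehat K=\Big\{z\in X:\ |P(z)|\le \sup_K|P| \text{ for every continuous polynomial } P\Big\},
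\]
and $K$ is \emph{polynomially convex} if $\widehat K=K$. When $X$ has the approximation property, the following hold.
\begin{enumerate}[(A)]
\item Every function that is holomorphic in a neighborhood of a polynomially convex compact set $K\subset X$ is a uniform limit on $K$ of continuous polynomials.
\item Every character of the algebra $\Hol(X)$ of entire functions that is continuous for the compact-open topology is the evaluation at a point of $X$.
\end{enumerate}
For (A), the Oka--Weil theorem, see \cite{No,Sc} and \cite[\S 28]{Mu}. For (B) and its versions for other domains, see \cite{Mu79,Di}. As far as we know, it was open whether (A) and (B) are true in every Banach space.

The closest negative results concern polynomials of finite type. Aron and Schottenloher \cite{AS} characterized the approximation property through the approximation of vector-valued holomorphic mappings. Aron, Cole and Gamelin \cite{ACG95} showed that weakly continuous holomorphic functions need not be limits of polynomials of finite type. These results do not decide (A) or (B), since (A) allows all continuous polynomials and (B) concerns only multiplicative functionals. Likewise, the algebra of entire functions of bounded type often has characters that are not evaluations \cite{ACG91}. But this happens already on $\ell_2$, where none of them is continuous for the compact-open topology.

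We prove that (A) and (B) both fail in a certain separable reflexive space $X$ (Theorems \ref{th:OW} and \ref{th:character}). In (A), the function that cannot be approximated is locally constant. The space is obtained by linearizing a kernel $k$ on a compact probability space $(\Omega,\mu)$. This means that there are a continuous map $\delta\colon\Omega\to X$ and a continuous bilinear form $\beta$ on $X$ such that
\[
k(x,y)=\beta(\delta(x),\delta(y)).
\]
The tensor $u=\int\delta\otimes\delta\,d\mu$ annihilates all bilinear forms of finite rank, but it does not annihilate $\beta$. Hence the second order differential operator $\Delta_u$ defined by $u$ is a nonzero derivation on the polynomials. We arrange that its exponential is given by integration against $\mu$.

Several ingredients have known origins. Grothendieck \cite{Gr} expressed the approximation problem in terms of continuous kernels with square zero and nonzero trace. Our way of comparing tensors, by signs with small Fourier coefficients, is borrowed from Davie \cite{Da}. Derivations of order two are studied in \cite[\S 28]{KM}. The space $\Omega$ is a recursive tree process in the sense of \cite{AB}, built with the codes of Reed and Solomon \cite{RS}, and it is in the spirit of Vershik's nonstandard filtrations \cite{Ve}. The increments of $\delta$ are modelled on Hardy martingales \cite{Ga}. Holomorphic martingales and averages along trees also appear in recent work on the failure of the approximation property for $H^\infty(\D)$; see \cite{LS,Pr} and the references there. We use no result from these two preprints, nor any earlier example of a space without the approximation property.

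\subsubsection*{Notation}

Banach spaces are complex, and $B_X$ is the open unit ball of $X$. We write $\Pol(X)$ for the algebra of continuous polynomials on $X$. The unital subalgebra generated by $X^*$ is $\Pol_f(X)$, and its elements are the polynomials of \emph{finite type}. The compact-open topology is denoted by $\tau_0$. If $f$ is holomorphic on $X$ or on $B_X$, then its Taylor series at $0$ converges to $f$ for $\tau_0$. A \emph{character} is a nonzero multiplicative linear functional. The completed projective tensor product is $X\pten X$, and $\langle \varphi,v\rangle$ denotes the action of a continuous bilinear form $\varphi$ on $v\in X\pten X$.

The normalized Lebesgue measure on the unit circle $\T$ is $m$, and $\mathcal A_0(\D)$ is the set of functions in the disc algebra that vanish at $0$. For a compact space $\Omega$, $M(\Omega)$ is the space of complex Radon measures on it. A \emph{kernel} on $\Omega$ is a continuous function $\Omega\times\Omega\to\C$.

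\subsubsection*{Organization of the paper}

In Section \ref{sec:kernel} we construct the kernel as the solution of a recursion. Section \ref{sec:space} introduces the space $X$. Its norm is chosen so that the small pieces of the kernel are short vectors and so that certain tensors associated with them coincide. In Section \ref{sec:characters} these two facts are used to integrate an arbitrary polynomial, which disproves (B). Section \ref{sec:OW} contains the counterexample to (A), followed by consequences for hulls and for uniform algebras on the ball of $X$.

\section{A symmetric kernel on a space of labelled trees}\label{sec:kernel}

Put
\[
q_0=2^{13},\qquad q_{n+1}=q_n^2,\qquad \eta_n=2^{-n-5}\qquad(n\ge0),
\]
so that $256/q_n\le\eta_n$. Let $\F_{q_n}$ be the field with $q_n$ elements. The elements of $\Lambda_n=\F_{q_n}\times\F_{q_n}$ will be called \emph{labels}.

Cut $\T$ into $q_n$ closed arcs of equal length, indexed by $\F_{q_n}$, and let $T_n$ be the disjoint union of these arcs, with the measure $m$. We treat a point $\zeta\in T_n$ as a complex number, and we write $i(\zeta)$ for the index of its arc.

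The set $\Lambda_{n+1}^8$ has $q_n^{32}$ elements. Fix a bijection $\theta\mapsto p_\theta$ from it onto the set of polynomials over $\F_{q_n}$ of degree at most $31$, and define
\[
\ell_n\colon\Lambda_{n+1}^8\times T_n\to\Lambda_n,\qquad
\ell_n(\theta,\zeta)=\big(i(\zeta),\,p_\theta(i(\zeta))\big).
\]
If $\theta$ and $\zeta$ are independent and uniformly distributed, then $\ell_n(\theta,\zeta)$ is uniformly distributed.

\begin{lemma}\label{lem:trees}
There are compact metrizable spaces $\Omega_n$, probability measures $\mu_n$ on them, and continuous maps $\lambda\colon\Omega_n\to\Lambda_n$, for $n\ge0$, with the following properties.
\begin{enumerate}[(a)]
\item $\Omega_n$ is identified with $\Omega_{n+1}^8\times T_n$, and $\mu_n=\mu_{n+1}^8\times m$.
\item If $x=(x_1,\dots,x_8,\zeta)\in\Omega_n$ and $\theta(x)=(\lambda(x_1),\dots,\lambda(x_8))$, then $\lambda(x)=\ell_n(\theta(x),\zeta)$.
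\item $\lambda$ is uniformly distributed under $\mu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ range over the finite words in the letters $1,\dots,8$. Let $\Omega_n$ be the closed subset of $\prod_I(\Lambda_{n+|I|}\times T_{n+|I|})$ formed by the families $(\lambda_I,\zeta_I)_I$ such that
\[
\lambda_I=\ell_{n+|I|}\big((\lambda_{I1},\dots,\lambda_{I8}),\zeta_I\big)\quad\text{for every } I.
\]
Take for $\lambda$ the label of the empty word. A point of $\Omega_n$ is given by its eight subtrees and by $\zeta_\emptyset$, and these can be chosen freely.

Given $N$, choose the $\lambda_I$ with $|I|=N$ and the $\zeta_I$ with $|I|<N$ independently and uniformly, and compute the $\lambda_I$ with $|I|<N$ from the rule above. By the observation preceding the lemma, the resulting distributions are consistent as $N$ varies. Their projective limit $\mu_n$ has the required properties.
\end{proof}

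Two different tuples of labels produce the same label only for a small set of values of $\zeta$. The next lemma provides holomorphic functions that are close to $1$ on that set.

\begin{lemma}\label{lem:peak}
For $\theta,\theta'\in\Lambda_{n+1}^8$ there are functions $f_{\theta,\theta'}=f_{\theta',\theta}\in\mathcal A_0(\D)$, of norm at most $1$, such that $f_{\theta,\theta}=0$ and
\[
|1-f_{\theta,\theta'}(\zeta)|\le\eta_n/2\quad\text{whenever }\theta\ne\theta'\text{ and }\ell_n(\theta,\zeta)=\ell_n(\theta',\zeta).
\]
\end{lemma}

\begin{proof}
If $\theta\neq\theta'$, then $p_\theta-p_{\theta'}$ has at most $31$ roots. Thus the points $\zeta$ in question lie in a closed set of measure at most $31/q_n$. Take a smooth function $\psi\ge0$ on $\T$ with $\int\psi\,dm=1$ and $\psi\ge q_n/64$ on that set. Let $H$ be the function in the disc algebra with $\operatorname{Re}H=\psi$ on $\T$ and $H(0)=1$. Then $f=(H-1)/(H+1)$ belongs to $\mathcal A_0(\D)$ and has norm at most $1$. On the given set, $|1-f|=2/|H+1|\le128/q_n\le\eta_n/2$.
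\end{proof}

Consider two points $x=(x_1,\dots,x_8,\zeta)$ and $y=(y_1,\dots,y_8,\xi)$ of $\Omega_n$. For $1\le t\le8$, let $w_t(x,y)=1$ if $\lambda(x_s)=\lambda(y_s)$ for all $s<t$, and let $w_t(x,y)=0$ otherwise. In particular $w_1=1$. Put also
\[
b(x,y)=f_{\theta(x),\theta(y)}(\zeta)\,f_{\theta(x),\theta(y)}(\xi).
\]
These are symmetric kernels, and $|b|\le1$. By Lemma \ref{lem:peak}, when $\lambda(x)=\lambda(y)$ we have the alternative
\begin{equation}\label{eq:alternative}
\text{either}\quad\theta(x)=\theta(y)\text{ and }b(x,y)=0,\qquad\text{or}\quad|1-b(x,y)|\le\eta_n.
\end{equation}
From a kernel $\kappa$ on $\Omega_{n+1}$ we produce two kernels on $\Omega_n$:
\[
M\kappa(x,y)=\frac18\sum_{t=1}^8w_t(x,y)\,\kappa(x_t,y_t),\qquad
\Phi_n\kappa=M\kappa+(1-M\kappa)\,b.
\]
Among the terms of $M\kappa$ with $w_t=1$, only the last one can involve points with different labels. So $M$ damps the values of $\kappa$ at such points. The factor $b$ then brings the new kernel close to $1$ at points with equal labels.

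\begin{theorem}\label{th:kernel}
There are symmetric kernels $k_n$ on $\Omega_n$, $n\ge0$, such that $k_n=\Phi_nk_{n+1}$ and, for all $x,y\in\Omega_n$,
\[
|k_n(x,y)|\le\frac32,\qquad k_n(x,x)=1,\qquad\int k_n(\cdot,y)\,d\mu_n=0 .
\]
\end{theorem}

\begin{proof}
Write $[\kappa]=\sup\{|\kappa(x,y)|:\lambda(x)=\lambda(y)\}$. Let $\mathcal K_n$ be the set of kernels on $\Omega_n$ with $\|\kappa\|_\infty\le3/2$ and $[\kappa-1]\le2\eta_n$.

First we check that $\Phi_n(\mathcal K_{n+1})\subset\mathcal K_n$. Let $\kappa\in\mathcal K_{n+1}$, fix $x,y\in\Omega_n$, and let $t$ be the largest index with $w_t(x,y)=1$. Then
\[
\Big|M\kappa(x,y)-\frac{t-1}8\Big|\le2\eta_{n+1}+\frac3{16}\le\frac14 .
\]
Hence $|\Phi_n\kappa|\le|M\kappa|+|1-M\kappa|\le3/2$. Now suppose that $\lambda(x)=\lambda(y)$, and note that $1-\Phi_n\kappa=(1-M\kappa)(1-b)$. At $(x,y)$, the modulus of this product is at most $2\eta_{n+1}$ in the first case of \eqref{eq:alternative}, and at most $\frac32\eta_n$ in the second. So $\Phi_n\kappa\in\mathcal K_n$.

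Next, let $\kappa$ be the difference of two kernels on $\Omega_{n+1}$. The difference of their images under $\Phi_n$ is $\kappa'=(1-b)M\kappa$. We always have $|M\kappa|\le\|\kappa\|_\infty$ and $|M\kappa|\le\frac18\|\kappa\|_\infty+[\kappa]$. When $\theta(x)=\theta(y)$ we have $|M\kappa(x,y)|\le[\kappa]$. Using \eqref{eq:alternative} again, we get
\begin{equation}\label{eq:contraction}
\|\kappa'\|_\infty\le\tfrac14\|\kappa\|_\infty+2[\kappa],\qquad
[\kappa']\le\max\big\{[\kappa],\,\eta_n\|\kappa\|_\infty\big\}.
\end{equation}

Take two elements of $\mathcal K_N$. For $n\le N$, let $\kappa_n$ be the difference of their images under $\Phi_n\circ\dots\circ\Phi_{N-1}$. We claim that
\[
\|\kappa_n\|_\infty\le4\cdot2^{n-N}\qquad\text{and}\qquad[\kappa_n]\le2^{-N}.
\]
For $n=N$ this follows from $\|\kappa_N\|_\infty\le3$ and $[\kappa_N]\le4\eta_N$. If it is true for $n+1$, then \eqref{eq:contraction} gives
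\[
\|\kappa_n\|_\infty\le2\cdot2^{n-N}+2\cdot2^{-N},\qquad
[\kappa_n]\le\max\big\{2^{-N},\,2^{-n-5}\cdot8\cdot2^{n-N}\big\},
\]
so it is true for $n$.

Therefore, for fixed $n$, the sets $\Phi_n\circ\dots\circ\Phi_{N-1}(\mathcal K_N)$ decrease with $N$ and their diameters tend to $0$. It follows that the uniform limit
\[
k_n=\lim_{N\to\infty}\Phi_n\circ\dots\circ\Phi_{N-1}(h_N)
\]
exists for every choice of $h_N\in\mathcal K_N$, and that it does not depend on this choice. Clearly $k_n\in\mathcal K_n$ and $k_n=\Phi_nk_{n+1}$.

The remaining properties come from two different choices. First take $h_N=1$. The maps $\Phi_n$ preserve symmetry, and they preserve the property of being equal to $1$ on the diagonal. Thus $k_n$ has both properties.

Now take $h_N(x,y)=\zeta\overline\xi$. This kernel belongs to $\mathcal K_N$, because $\lambda(x)=\lambda(y)$ forces $\zeta$ and $\xi$ to lie in the same arc. It has mean zero in $x$, and it remains to see that $\Phi_n$ preserves this property. The term $(1-M\kappa)b$ has mean zero in $\zeta$. The term $w_t(x,y)\kappa(x_t,y_t)$ has mean zero in $x_t$ if $\kappa$ has mean zero in its first variable, since $w_t$ does not depend on $x_t$.
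\end{proof}

\section{A linearizing space for the kernel}\label{sec:space}

From now on we write $\Omega$, $\mu$, $k$ for $\Omega_0$, $\mu_0$, $k_0$, and we put
\[
\delta(x)=k(x,\cdot)\in C(\Omega).
\]
For $\nu\in M(\Omega_n)$ let $k_n\nu=\int k_n(x,\cdot)\,d\nu(x)$. On the vector space $V=\{k\nu:\nu\in M(\Omega)\}$ we consider
\[
|g|_V=\inf\{\|\nu\|:g=k\nu\},\qquad
\beta(k\nu,k\nu')=\iint k\,d\nu\,d\nu'.
\]
The double integral equals both $\int k\nu\,d\nu'$ and $\int k\nu'\,d\nu$. So $\beta$ is a well-defined symmetric bilinear form, and
\begin{equation}\label{eq:pairing}
|\beta(g,g')|\le|g|_V\,\|g'\|_\infty\qquad(g,g'\in V).
\end{equation}

The recursion splits $\delta(x)$ into smaller pieces, which we now name. A \emph{step of level} $n\ge1$ is a pair $(t,c)$ with $1\le t\le8$ and $c\in\Lambda_n^{t-1}$. It defines an operator $R_{t,c}\colon C(\Omega_n)\to C(\Omega_{n-1})$ by
\[
R_{t,c}\,g(y)=
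\begin{cases}
\frac18\,g(y_t)&\text{if }(\lambda(y_1),\dots,\lambda(y_{t-1}))=c,\\
0&\text{otherwise.}
\end{cases}
\]
An \emph{address of length} $n$ is a sequence $\alpha=((t_1,c_1),\dots,(t_n,c_n))$ of steps of levels $1,\dots,n$. Its \emph{path} is $(t_1,\dots,t_n)$. For $x\in\Omega_n$ we put
\[
s_\alpha(x)=R_{t_1,c_1}\cdots R_{t_n,c_n}\big(k_n(x,\cdot)\big)\in C(\Omega).
\]
For the empty address, $s_\emptyset=\delta$. The address obtained by appending a step $(t,c)$ to $\alpha$ is written $\alpha(t,c)$.

\begin{lemma}\label{lem:pieces}
Let $\alpha,\alpha'$ be addresses of length $n$, and let $x,x'\in\Omega_n$.
\begin{enumerate}[(a)]
\item $\|s_\alpha(x)\|_\infty\le\frac32\,8^{-n}$. If $\alpha\ne\alpha'$ have the same path, then $s_\alpha(x)$ and $s_{\alpha'}(x')$ have disjoint supports.
\item $s_\alpha(x)\in V$ and $|s_\alpha(x)|_V\le2$. Moreover, $\beta(s_\alpha(x),s_{\alpha'}(x'))$ equals $8^{-n}k_n(x,x')$ if $\alpha=\alpha'$, and it equals $0$ otherwise.
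\item Let $x=(x_1,\dots,x_8,\zeta)$ and $c_t(x)=(\lambda(x_1),\dots,\lambda(x_{t-1}))$. Then
\begin{equation}\label{eq:split}
s_\alpha(x)=\sum_{t=1}^8s_{\alpha(t,c_t(x))}(x_t)+F_\alpha(x),
\end{equation}
where, for fixed $x_1,\dots,x_8$ and $y\in\Omega$, the function $\zeta\mapsto F_\alpha(x)(y)$ belongs to $\mathcal A_0(\D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item $(a)$ is immediate from the definitions. For $(c)$, the identity $k_n=\Phi_nk_{n+1}$ says that
\[
k_n(x,\cdot)=\sum_{t=1}^8R_{t,c_t(x)}\big(k_{n+1}(x_t,\cdot)\big)+\big(1-Mk_{n+1}(x,\cdot)\big)\,b(x,\cdot).
\]
Here $Mk_{n+1}$ does not depend on $\zeta$, while $b$ belongs to $\mathcal A_0(\D)$ as a function of $\zeta$. It suffices to apply the operators corresponding to the steps of $\alpha$.

$(b)$ Let $(t,c)$ be a step of some level $l$. Let $\pi_c$ be the probability $\mu_l^{t-1}$ conditioned on the labels being $c$. For $\nu\in M(\Omega_l)$ define a measure on $\Omega_{l-1}$ by
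\[
E_{t,c}\nu=\pi_c\times\big(\nu-\nu(\Omega_l)\mu_l\big)\times\mu_l^{8-t}\times m .
\]
Integrate $k_{l-1}(x,y)=\Phi_{l-1}k_l(x,y)$ in $x$ against this measure. The term containing $b$ has mean zero in $\zeta$. The terms of $Mk_l$ with index less than $t$ disappear, because they do not depend on $x_t$ and the $t$-th factor of the measure has total mass zero. Those with index greater than $t$ disappear because $k_l\mu_l=0$. Thus
\begin{equation}\label{eq:E1}
k_{l-1}(E_{t,c}\nu)=R_{t,c}(k_l\nu).
\end{equation}
Now let $(t',c')$ be another step of level $l$ and let $\nu'\in M(\Omega_l)$. We have
\begin{equation}\label{eq:E2}
\int R_{t,c}(k_l\nu)\,d(E_{t',c'}\nu')=
\begin{cases}
\frac18\int k_l\nu\,d\nu'&\text{if }(t,c)=(t',c'),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, $\int k_l\nu\,d\mu_l=0$ by the symmetry of $k_l$, and this settles the cases $t\ge t'$. If $t<t'$, the integrand does not depend on the $t'$-th variable.

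By \eqref{eq:E1}, $s_\alpha(x)=k\nu$, where $\nu$ is the image under $E_{t_1,c_1}\cdots E_{t_n,c_n}$ of the point mass at $x$. The first operator applied gives a measure of total mass zero and norm at most $2$, and the others preserve these two properties. The formula for $\beta$ follows by using \eqref{eq:E1} and \eqref{eq:E2} at the levels $1,\dots,n$.
\end{proof}

The norm of $X$ will be defined by prescribing bounds on two kinds of subsets of $V$. The first kind is
\[
A_N=\Big\{8^{N/2}g:\ g\in V,\ |g|_V\le2,\ \|g\|_\infty\le\tfrac32\,8^{-N}\Big\}\qquad(N\ge0).
\]

The second kind is attached to two different addresses $\alpha_0,\alpha_1$ with the same path, of length $n$, and to an integer $N>n$. Fix a continuation $I=(t_{n+1},\dots,t_N)$ of the path. The number of ways to choose the corresponding $(c_{n+1},\dots,c_N)$ is $4^r$, where the integer $r=r(I)\ge0$ is given by
\[
2^r=\prod_{l=n+1}^Nq_l^{\,t_l-1}.
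\]
Index these choices by the pairs $(a,a')\in\F_2^r\times\F_2^r$, and let $G_I=\F_2\times\F_2^r\times\F_2^r$. We identify $\gamma=(e,a,a')\in G_I$ with the address of length $N$ that continues $\alpha_{e+a\cdot a'}$ along $I$ with the choice $(a,a')$. In this way $G_I$ lists, once each, all the continuations of $\alpha_0$ and of $\alpha_1$ along $I$. The sign
\[
\sigma(\gamma)=(-1)^{e+a\cdot a'}
\]
is $1$ on the former and $-1$ on the latter. Fix a square root of each sign. For a group character $\chi\colon G_I\to\{-1,1\}$ and $x\in\Omega_N$, put
\[
g_{I,\chi}(x)=8^{N/2}\,2^{-r/2}\sum_{\gamma\in G_I}\sqrt{\sigma(\gamma)}\,\chi(\gamma)\,s_\gamma(x).
\]
Let $D_N(\alpha_0,\alpha_1)$ be the set of all these functions, as $I$, $\chi$ and $x$ vary.

\begin{lemma}\label{lem:families}
Let $W=A_N$ or $W=D_N(\alpha_0,\alpha_1)$. Then $W$ is bounded for $|\cdot|_V$, and for all $g,g'\in W$,
\[
\|g\|_\infty\le\tfrac32\,8^{-N/2}\qquad\text{and}\qquad|\beta(g,g')|\le3 .
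\]
\end{lemma}

\begin{proof}
For $A_N$ this follows from \eqref{eq:pairing}. For $D_N(\alpha_0,\alpha_1)$, the bounds for $\|\cdot\|_\infty$ and $|\cdot|_V$ follow from Lemma \ref{lem:pieces} $(a)$ and $(b)$. By the same lemma, $\beta$ vanishes on two functions that correspond to different $I$, while
\[
\beta\big(g_{I,\chi}(x),g_{I,\chi'}(x')\big)=2^{-r}\,k_N(x,x')\sum_{\gamma\in G_I}\sigma(\gamma)\chi(\gamma)\chi'(\gamma).
\]
Summation over $a$ gives zero for all values of $a'$ except one. So the last sum has modulus at most $2\cdot2^r$.
\end{proof}

There are countably many pairs of different addresses with the same path. Assign one of them to each odd integer $j\ge1$, so that every pair is used infinitely often. Put $N_0=0$ and $W_0=A_0$. For $j\ge1$, let $W_j=A_{N_j}$ if $j$ is even, and let $W_j=D_{N_j}(\alpha_0,\alpha_1)$ if $j$ is odd and $(\alpha_0,\alpha_1)$ is its pair. The integers $N_j\ge4j$ are chosen inductively, so large that $W_j$ is defined and
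\[
\tfrac32\,8^{-N_j/2}\,\sup\big\{|g|_V:g\in W_0\cup\dots\cup W_{j-1}\big\}\le3 .
\]
By Lemma \ref{lem:families} and \eqref{eq:pairing},
\begin{equation}\label{eq:three}
|\beta(g,g')|\le3\qquad\text{for all }g,g'\in\bigcup_jW_j .
\end{equation}

Following the pattern of \cite{DFJP}, consider the bounded operator
\[
\Sigma\colon Z=\Big(\bigoplus_{j\ge0}\ell_1(W_j)\Big)_{\ell_2}\to C(\Omega),\qquad
\Sigma z=\sum_j2^{-j}\sum_{g\in W_j}z_{j,g}\,g .
\]
We define $X$ to be the range of $\Sigma$, with the quotient norm $\|\cdot\|$ of $Z/\ker\Sigma$. It is a Banach space, continuously included in $C(\Omega)$. In particular, the evaluations at points of $\Omega$ belong to $X^*$ and separate the points of $X$. By construction,
\begin{equation}\label{eq:atoms}
\|g\|\le2^j\qquad(g\in W_j).
\end{equation}
We set $\varepsilon_j=2^j8^{-N_j/2}$. Since $N_j\ge4j$, we have $\varepsilon_j\le2^{-j}$ and $8^{N_j}\varepsilon_j^3\le8^{-j}$.

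\begin{proposition}\label{prop:space}
The space $X$ has the following properties.
\begin{enumerate}[(a)]
\item $V\subset X$, and all the maps $s_\alpha$ are continuous with values in $X$.
\item If $j$ is even and $\alpha$ has length $N_j$, then $\|s_\alpha(x)\|\le\varepsilon_j$ for every $x$. In particular $\|\delta(x)\|\le1$.
\item $X$ is separable and reflexive.
\item $\beta$ extends to a continuous symmetric bilinear form on $X$, which is jointly weakly continuous on bounded sets.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\delta(\Omega)\subset W_0\subset X$. If $j$ is even and $\|\delta(x)-\delta(x')\|_\infty\le\frac32\,8^{-N_j}$, then $\|\delta(x)-\delta(x')\|\le\varepsilon_j$ by \eqref{eq:atoms}. Hence $\delta\colon\Omega\to X$ is continuous, and $k\nu=\int\delta\,d\nu$ is a Bochner integral in $X$. So $V\subset X$, and every $|\cdot|_V$-bounded set lies in a multiple of the closed absolutely convex hull of $\delta(\Omega)$, which is compact in $X$. On such a set, the norm of $X$ and the supremum norm define the same topology. This proves $(a)$. Item $(b)$ follows from Lemma \ref{lem:pieces} and \eqref{eq:atoms}.

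$(c)$ Regard $\Sigma$ as a quotient map onto $X$. Each $W_j$ is relatively compact in $X$, so the restriction of $\Sigma$ to each summand $\ell_1(W_j)$ is compact. In particular $X$ is separable. Moreover, $\Sigma^{**}$ maps each $\ell_1(W_j)^{**}$ into $X$, and these spaces span a dense subspace of $Z^{**}$. Hence $X^{**}=\Sigma^{**}(Z^{**})=X$.

$(d)$ By \eqref{eq:three}, the formula
\[
\widetilde\beta(z,z')=\sum_{j,j'}2^{-j-j'}\sum_{g\in W_j,\ g'\in W_{j'}}z_{j,g}\,z'_{j',g'}\,\beta(g,g')
\]
defines a bounded symmetric form on $Z$. If $z'$ is the unit vector corresponding to $g'=k\nu'\in W_{j'}$, then $\widetilde\beta(z,z')=2^{-j'}\int\Sigma z\,d\nu'$. Thus $\widetilde\beta(z,\cdot)=0$ for $z\in\ker\Sigma$, and $\widetilde\beta$ induces a bounded form on $X$. This form takes the value $k(x,y)$ at $(\delta(x),\delta(y))$. By integration it agrees with $\beta$ on $V$, and we keep the name $\beta$ for it.

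Let $J\colon X\to X^*$ be given by $Jg=\beta(g,\cdot)$. By \eqref{eq:three} and the Cauchy--Schwarz inequality, $\|Jg\|\le4$ for every $g\in\bigcup_jW_j$. So the restriction of $J\Sigma$ to $\ell_1(W_j)$ is compact and has norm at most $4\cdot2^{-j}$. Therefore $J\Sigma$ is compact, and so is $J$. This gives the weak continuity.
\end{proof}

\begin{remark}\label{rem:mean}
Since evaluations separate the points of $X$, Theorem \ref{th:kernel} gives $\int s_\alpha\,d\mu_n=0$ in $X$ for every address $\alpha$ of length $n$.

Similarly, fix $x_1,\dots,x_8$ and regard the term $F_\alpha$ in \eqref{eq:split} as a function $F$ of $\zeta$. It is piecewise continuous with values in $X$, and its Fourier coefficients of index $\le0$ vanish. Its Fej\'er means are $X$-valued polynomials in $\zeta$ without constant term, and they converge to $F$ boundedly almost everywhere. Consequently, for $z\in X$ and $P\in\Pol(X)$,
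\[
\int F\,dm=0,\qquad\int F\otimes F\,dm=0,\qquad\int P(z+F)\,dm=P(z).
\]
\end{remark}

For an address $\alpha$ of length $n$, define the symmetric tensor
\[
u_\alpha=\int s_\alpha(x)\otimes s_\alpha(x)\,d\mu_n(x)\in X\pten X .
\]
The sets $D_N(\alpha_0,\alpha_1)$ were introduced in order to obtain the second part of the next result.

\begin{proposition}\label{prop:tensors}
Let $\alpha$ be an address.
\begin{enumerate}[(a)]
\item $\langle\phi\otimes\psi,u_\alpha\rangle=0$ for all $\phi,\psi\in X^*$.
\item $u_\alpha$ depends only on the path of $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the length of $\alpha$, and expand the tensor square of \eqref{eq:split}. By Remark \ref{rem:mean}, every mixed term vanishes after integration in the last of the variables $x_1,\dots,x_8,\zeta$ on which it depends. The same happens to $F_\alpha\otimes F_\alpha$. Since the labels are independent and uniformly distributed, we obtain
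\[
u_\alpha=\sum_{t=1}^8|\Lambda_{n+1}|^{1-t}\sum_{c\in\Lambda_{n+1}^{t-1}}u_{\alpha(t,c)} .
\]
By iteration, for every $N>n$,
\begin{equation}\label{eq:tensor-split}
u_\alpha=\sum_I4^{-r(I)}\sum_\gamma u_\gamma .
\end{equation}
Here $I$ runs over the $8^{N-n}$ continuations of the path up to length $N$, and $\gamma$ runs over the $4^{r(I)}$ addresses that continue $\alpha$ along $I$.

$(a)$ Suppose first that $\phi$ and $\psi$ are evaluations. By \eqref{eq:tensor-split} and Lemma \ref{lem:pieces} $(a)$,
\[
|\langle\phi\otimes\psi,u_\alpha\rangle|\le8^N\cdot\tfrac94\,8^{-2N}\quad\text{for every }N>n,
\]
so this number is $0$. Hence the vector $\int\phi(s_\alpha)s_\alpha\,d\mu_n\in X$ is zero whenever $\phi$ is an evaluation. This proves the assertion for such $\phi$ and arbitrary $\psi\in X^*$. It follows that $\int\psi(s_\alpha)s_\alpha\,d\mu_n=0$ for every $\psi\in X^*$, which is the general case.

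$(b)$ Let $\alpha_0\ne\alpha_1$ have the same path, of length $n$. Take an odd $j$ to which this pair is assigned, and put $N=N_j$. The orthogonality of the characters of $G_I$ gives
\[
\frac1{|G_I|}\sum_\chi g_{I,\chi}(x)\otimes g_{I,\chi}(x)=8^N2^{-r(I)}\sum_{\gamma\in G_I}\sigma(\gamma)\,s_\gamma(x)\otimes s_\gamma(x).
\]
By \eqref{eq:atoms}, the left-hand side has projective norm at most $4^j$. Integrating in $x$ and using \eqref{eq:tensor-split}, we get
\[
\|u_{\alpha_0}-u_{\alpha_1}\|_\pi
=\Big\|\sum_I4^{-r(I)}\sum_{\gamma\in G_I}\sigma(\gamma)u_\gamma\Big\|_\pi
\le4^j\,8^{-N}\sum_I2^{-r(I)} .
\]
Finally,
\[
\sum_I2^{-r(I)}=\prod_{l=n+1}^N\ \sum_{t=1}^8q_l^{\,1-t}\le2^N .
\]
So $\|u_{\alpha_0}-u_{\alpha_1}\|_\pi\le4^{j-N_j}\le4^{-3j}$, and $j$ can be taken arbitrarily large.
\end{proof}

\section{Integration of polynomials and continuous characters}\label{sec:characters}

For $v\in X\pten X$ and $P\in\Pol(X)$, put
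\[
\Delta_vP(z)=\tfrac12\big\langle d^2P(z),v\big\rangle .
\]
Consider the Banach space of continuous polynomials of degree at most $p$, with the supremum norm on $B_X$. On it, $\Delta_v$ is a bounded operator, of norm at most $C_p\|v\|_\pi$. These operators commute with each other, because they do so for elementary tensors. They also lower the degree. Hence $e^{\Delta_v}P$ is a finite sum, and $e^{\Delta_{v+v'}}=e^{\Delta_v}e^{\Delta_{v'}}$.

The next theorem says that the moments of $s_\alpha$ are given by the same formula as those of a Gaussian vector. We prove it by Lindeberg's replacement method \cite{Li}.

\begin{theorem}\label{th:moments}
For every address $\alpha$ of length $n$ and every $P\in\Pol(X)$,
\[
\int P(s_\alpha(x))\,d\mu_n(x)=\big(e^{\Delta_{u_\alpha}}P\big)(0).
\]
\end{theorem}

\begin{proof}
Take an even $j$ with $N=N_j>n$. By repeated use of Lemma \ref{lem:trees} $(a)$, a point $x\in\Omega_n$ is given by independent coordinates $\omega_1,\dots,\omega_L$. Exactly $8^{N-n}$ of them lie in $\Omega_N$, and the others lie in the spaces $T_n,\dots,T_{N-1}$. We order them recursively: first the coordinates of $x_1$, then those of $x_2$, and so on up to $x_8$, and last $\zeta$. We write $\mathbb E$ for integration against $\mu_n$.

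Iterating \eqref{eq:split} down to the addresses of length $N$, we obtain
\[
s_\alpha(x)=h_1+\dots+h_L,
\]
where $h_l$ depends only on $\omega_1,\dots,\omega_l$ and is of one of the following two types.
\begin{enumerate}[(i)]
\item $\omega_l$ is a circle variable. For fixed $\omega_1,\dots,\omega_{l-1}$, the term $h_l$ is one of the functions $F$ of Remark \ref{rem:mean}.
\item $\omega_l\in\Omega_N$ and $h_l=s_\gamma(\omega_l)$. The address $\gamma$ has length $N$ and is determined by $\omega_1,\dots,\omega_{l-1}$, but its path depends only on $l$.
\end{enumerate}
In both cases $h_l$ has mean zero in $\omega_l$. Let $v_l$ be the mean of $h_l\otimes h_l$ in $\omega_l$. It is $0$ in case (i) and $u_\gamma$ in case (ii). By Proposition \ref{prop:tensors} $(b)$, the tensor $v_l$ does not depend on the other coordinates.

For $0\le l\le L$, put
\[
z_l=h_1+\dots+h_l,\qquad U_l=v_{l+1}+\dots+v_L,\qquad P_l=e^{\Delta_{U_l}}P .
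\]
Let $\rho=\sup_x\|s_\alpha(x)\|$. Since $z_l$ is the mean of $s_\alpha$ in $\omega_{l+1},\dots,\omega_L$, we have $\|z_l\|\le\rho$. Since mixed terms have mean zero,
\[
U_l=\mathbb E\big[(s_\alpha-z_l)\otimes(s_\alpha-z_l)\big].
\]
Thus $U_0=u_\alpha$ and $\|U_l\|_\pi\le4\rho^2$. In particular, the degrees and the norms of the polynomials $P_l$ are bounded in terms of $P$ and $\rho$ alone.

As $P_L=P$, $z_0=0$ and $P_{l-1}=e^{\Delta_{v_l}}P_l$, we can write
\[
\mathbb E\,P(s_\alpha)-\big(e^{\Delta_{u_\alpha}}P\big)(0)
=\sum_{l=1}^L\mathbb E\Big[P_l(z_{l-1}+h_l)-\big(e^{\Delta_{v_l}}P_l\big)(z_{l-1})\Big].
\]
In the $l$-th term we integrate first in $\omega_l$. In case (i) the result is $0$, by Remark \ref{rem:mean}. In case (ii), Proposition \ref{prop:space} $(b)$ gives $\|h_l\|\le\varepsilon_j$ and $\|v_l\|_\pi\le\varepsilon_j^2$. By Taylor's formula and the definition of the exponential,
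\begin{align*}
\int P_l(z_{l-1}+h_l)\,d\mu_N(\omega_l)&=P_l(z_{l-1})+\Delta_{v_l}P_l(z_{l-1})+O(\varepsilon_j^3),\\
\big(e^{\Delta_{v_l}}P_l\big)(z_{l-1})&=P_l(z_{l-1})+\Delta_{v_l}P_l(z_{l-1})+O(\varepsilon_j^4),
\end{align*}
with constants that depend only on $P$ and $\rho$. There are at most $8^{N_j}$ terms of type (ii), so the whole sum is $O(8^{N_j}\varepsilon_j^3)=O(8^{-j})$. Letting $j\to\infty$ through even values completes the proof.
\end{proof}

Let $Q(z)=\beta(z,z)$. This is a continuous $2$-homogeneous polynomial on $X$, and $Q(\delta(x))=k(x,x)=1$ for every $x\in\Omega$. We can now disprove statement (B).

\begin{theorem}\label{th:character}
On the separable reflexive space $X$, the formula
\[
\varphi(f)=\int f(\delta(x))\,d\mu(x)
\]
defines a $\tau_0$-continuous character of $\Hol(X)$. It satisfies $\varphi(P)=P(0)$ for all $P\in\Pol_f(X)$, and $\varphi(Q)=1$. In particular, $\varphi$ is not the evaluation at a point of $X$.
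\end{theorem}

\begin{proof}
The functional is $\tau_0$-continuous because $\delta(\Omega)$ is compact. Let $u=u_\emptyset$. For $P_1,P_2\in\Pol(X)$, the Leibniz rule gives
\[
\Delta_u(P_1P_2)(z)=P_1(z)\Delta_uP_2(z)+P_2(z)\Delta_uP_1(z)+\big\langle dP_1(z)\otimes dP_2(z),u\big\rangle .
\]
The last term is zero by Proposition \ref{prop:tensors} $(a)$. So $\Delta_u$ is a derivation of $\Pol(X)$ that lowers degrees, and therefore $e^{\Delta_u}$ is multiplicative. By Theorem \ref{th:moments}, $\varphi$ is multiplicative on $\Pol(X)$. By density it is multiplicative on $\Hol(X)$.

Since $\int\delta\,d\mu=0$, the character $\varphi$ vanishes on $X^*$. Hence it agrees on $\Pol_f(X)$ with the evaluation at $0$, and it cannot be the evaluation at any other point. But $\varphi(Q)=1$, whereas $Q(0)=0$.
\end{proof}

\begin{corollary}
The topological algebra $(\Hol(X),\tau_0)$ has an automorphism that is not a composition operator.
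\end{corollary}

\begin{proof}
For $a\in\C$, let $\Theta_af(z)=\int f(z+a\delta(x))\,d\mu(x)$. This defines a $\tau_0$-continuous operator on $\Hol(X)$, which is multiplicative by Theorem \ref{th:character}. By Theorem \ref{th:moments}, it coincides with $e^{a^2\Delta_u}$ on polynomials. Hence $\Theta_1$ and $\Theta_{\sqrt{-1}}$ are inverse to each other. The only composition operator that fixes every element of $X^*$ is the identity. However, $\Theta_1$ fixes every element of $X^*$ and $\Theta_1Q=Q+1$.
\end{proof}

\section{Approximation on polynomially convex sets}\label{sec:OW}

Two addresses with the same path give two measures that agree on all polynomials, although their supports are orthogonal for $\beta$. We now show that this orthogonality keeps the supports in different pieces of their polynomial hull. This disproves statement (A).

\begin{theorem}\label{th:OW}
The separable reflexive space $X$ contains two disjoint compact sets $L_0$ and $L_1$ with the following properties.
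\begin{enumerate}[(a)]
\item $L=L_0\cup L_1$ is polynomially convex.
\item If $f=0$ in a neighborhood of $L_0$ and $f=1$ in a neighborhood of $L_1$, then
\[
\sup_L|f-g|\ge\frac12\qquad\text{for every }g\in\Hol(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take two different labels $c_0,c_1\in\Lambda_1$. The addresses $\alpha_0=(2,c_0)$ and $\alpha_1=(2,c_1)$ have length $1$ and the same path. For $i=0,1$, let $K_i$ be the range of $\sqrt8\,s_{\alpha_i}$, and let $\nu_i$ be the image of $\mu_1$ under this map. By Lemma \ref{lem:pieces} $(b)$,
\begin{equation}\label{eq:two-sets}
Q=1\text{ on }K_0\cup K_1,\qquad|\beta|\le\tfrac32\text{ on }K_i\times K_i,\qquad\beta=0\text{ on }K_0\times K_1 .
\end{equation}
In particular, $K_0$ and $K_1$ are disjoint compact sets. By Theorem \ref{th:moments} and Proposition \ref{prop:tensors} $(b)$, the equality
\begin{equation}\label{eq:same}
\int g\,d\nu_0=\int g\,d\nu_1
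\end{equation}
holds for all $g\in\Pol(X)$. Hence it holds for all $g\in\Hol(X)$.

Let $K=K_0\cup K_1$ and $L=\widehat K$. We say that a probability measure $\nu$ on $K$ \emph{represents} a point $z$ if $P(z)=\int P\,d\nu$ for all $P\in\Pol(X)$. By the Hahn--Banach theorem, every $z\in L$ has a representing measure $\nu$, and $z$ is the barycenter of $\nu$. Thus $L$ is a closed subset of the closed convex hull of $K$. So $L$ is compact, and it is polynomially convex.

If $\nu$ represents $z$, then \eqref{eq:two-sets} gives
\[
1=\int Q\,d\nu=Q(z)=\Big|\iint\beta\,d\nu\,d\nu\Big|\le\frac32\big(\nu(K_0)^2+\nu(K_1)^2\big).
\]
Therefore no representing measure has $\nu(K_0)=\nu(K_1)=1/2$.

Let $L_i$ be the set of points of $L$ that have a representing measure $\nu$ with $\nu(K_i)\ge1/2$. Clearly $L=L_0\cup L_1$ and $K_i\subset L_i$. The sets $L_i$ are closed, because the probability measures on $K$ form a weak-star compact set and $K_i$ is open and closed in $K$. They are also disjoint. Indeed, the measures that represent a given point form a convex set, so a point of $L_0\cap L_1$ would have a representing measure with $\nu(K_0)=1/2$.

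Finally, for $g\in\Hol(X)$, \eqref{eq:same} yields
\[
1=\int(f-g)\,d\nu_1-\int(f-g)\,d\nu_0 ,
\]
and the right-hand side has modulus at most $2\sup_L|f-g|$.
\end{proof}

In a space with the approximation property, every continuous polynomial is a $\tau_0$-limit of polynomials of finite type. So the hull of a compact set can be computed with either class. This is no longer true in $X$.

\begin{corollary}
The compact set $K=\delta(\Omega)$ satisfies $|P(0)|\le\sup_K|P|$ for every $P\in\Pol_f(X)$, but $0\notin\widehat K$.
\end{corollary}

\begin{proof}
The inequality follows from Theorem \ref{th:character}. On the other hand, the polynomial $1-Q$ vanishes on $K$ and takes the value $1$ at $0$.
\end{proof}

The space $X$ was designed for the purpose, and our arguments do not locate a counterexample inside the classical sequence spaces.

\begin{question}
Does the Oka--Weil theorem hold in every closed subspace of $c_0$? Does it hold in every closed subspace of $\ell_1$?
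\end{question}

\subsection{The case of uniform algebras on the ball}

Give the closed unit ball $\overline B_X$ its weak topology, for which it is compact. Let $\mathcal A_w$ be the algebra of continuous functions on $\overline B_X$ that are holomorphic in $B_X$; this is the algebra studied in \cite{ACG95}. Let $\mathcal A\subset\mathcal A_w$ be the uniform closure of $\Pol_f(X)$. Since $X$ is reflexive, the characters of $\mathcal A$ are the evaluations at points of $\overline B_X$.

The \emph{slice product} $\mathcal A\,\#\,\mathcal A$ \cite{Bi,Ei} consists of the continuous functions $F$ on $\overline B_X\times\overline B_X$ such that $F(z,\cdot)$ and $F(\cdot,z)$ belong to $\mathcal A$ for every $z$. It contains the clos ure of $\mathcal A\otimes\mathcal A$, whose spectrum is $\overline B_X\times\overline B_X$.

\begin{theorem}
Both $\mathcal A_w$ and $\mathcal A\,\#\,\mathcal A$ have characters that are not point evaluations. In particular, the spectrum of a slice product of uniform algebras need not be the product of their spectra.
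\end{theorem}

\begin{proof}
For $f\in\mathcal A_w$, put $\psi(f)=\int f(\delta(x)/2)\,d\mu(x)$. The set $\frac12\delta(\Omega)$ is a norm compact subset of $B_X$, so the Taylor series of $f$ converges uniformly on it. By Theorem \ref{th:character}, $\psi$ is a character of $\mathcal A_w$ that vanishes on $X^*$. By Proposition \ref{prop:space} $(d)$, $Q$ belongs to $\mathcal A_w$, and $\psi(Q)=1/4$. So $\psi$ is not an evaluation.

Every $F\in\mathcal A\,\#\,\mathcal A$ is continuous and separately holomorphic on $B_X\times B_X$, hence holomorphic there. Thus $F^\circ(z)=F(z,z)$ defines an element of $\mathcal A_w$, and $F\mapsto\psi(F^\circ)$ is a character of $\mathcal A\,\#\,\mathcal A$. On $\mathcal A\otimes\mathcal A$ it coincides with the evaluation at $(0,0)$. However, $\beta\in\mathcal A\,\#\,\mathcal A$ by Proposition \ref{prop:space} $(d)$, and $\psi(\beta^\circ)=1/4\ne\beta(0,0)$.
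\end{proof}

\end{document}
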